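\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\MS}{\mathrm{SS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{Inscribed rectangles and thin fingers of Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Jordan curve inscribes rectangles of almost every aspect
ratio, unless it has very many very thin fingers at arbitrarily small scales.
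\end{abstract}

\section{Introduction and result}

This note is about the rectangular peg problem: does every Jordan curve
contain the vertices of a rectangle of any prescribed shape? For the square,
this is the question asked by Toeplitz in 1911. We identify the plane with
$\C=\{q+ip\}$. Let $\Gamma$ be a Jordan curve, parametrized by a continuous
$2\pi$-periodic map $c:\R\to\C$. For $J\in(0,1]$, we say that $\Gamma$
\emph{inscribes a $J$-rectangle} if it contains four points
\begin{equation}\label{rect}
x,\quad x+u,\quad x+u-iJu,\quad x-iJu,\qquad u\neq0 .
\end{equation}
We denote by $\mu(\Gamma)$ the Lebesgue measure of the set of those
$J\in(0,1]$ for which this fails. This set is a $G_\delta$, and it is
expected to be empty.

For smooth curves, Hugelmeyer \cite{H1} obtained a third of all shapes, and
Greene and Lobb \cite{GL1} obtained all of them. For a continuous curve, the
difficulty is that the rectangles of its smooth approximations may shrink to
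a point. Call $\Gamma$ \emph{Liouville regular} if $c$ is a uniform limit of
smooth Jordan curves $c_n$ whose primitives $t\mapsto\int_0^tc_n^*(p\,dq)$
converge locally uniformly. Asano and Ike \cite{AI1} proved that
\begin{equation}\label{AI}
\text{a Liouville regular curve inscribes a $J$-rectangle for every }J\in(0,1].
\end{equation}
This covers rectifiable curves, locally monotone curves, and curves of finite
$a$-variation with $a<2$ \cite{AI1,AI2,LP}. For an arbitrary Jordan curve,
Greene and Lobb \cite{GL2} proved that $\mu(\Gamma)<1$. Their bound is in
terms of the enclosed area divided by the square of the radius of the curve.

What destroys Liouville regularity is spiralling: a small arc which turns many
times can carry a large integral of $p\,dq$. We will show that such turns,
and more generally strands that crowd together, produce rectangles by
themselves, provided that they do not lie on thin fingers of the curve.

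\medskip
Let $N_\delta$ be the open $\delta$-neighbourhood of $\Gamma$. A path
$c|_{[s,t]}$ is a \emph{$\delta$-finger} if it is homotopic in $N_\delta$,
with fixed end points, to its chord $[c(s),c(t)]$. When the path and its chord
form a Jordan curve, this means that every point of the closed region they
bound is at distance less than $\delta$ from $\Gamma$. A point of $\Gamma$ is
\emph{$(h,\delta)$-thin} if it lies on a $\delta$-finger, at distance at least
$h$ from the chord. For instance, the tip of a cusp $|p|=q^a$, $a>1$, is
$(h,\delta)$-thin only when $\delta$ is at least of the order of $h^a$. A
corridor which ends in a lobe containing a disk of radius $\delta$ does not
form a $\delta$-finger, however long and narrow it is.

Arcs of $\Gamma$ are \emph{non-overlapping} if their interiors are disjoint.
Let $m(h,\delta)$ be the largest number of non-overlapping arcs of diameter at
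least $h$ which lie in a single disk of radius $100h$ and consist entirely of
$(h,\delta)$-thin points.

\begin{theo}\label{main}
Every Jordan curve $\Gamma$ has at least one of the following properties.
\begin{itemize}
\item[(i)] It inscribes a $J$-rectangle for almost every $J\in(0,1]$.
\item[(ii)] For every $\eps\in(0,1)$, there are arbitrarily small $h>0$ such
that $$m(h,h^{3-\eps})>h^{-2+\eps}.$$
\end{itemize}
\end{theo}

In particular, the problem has a positive answer for almost every shape as
soon as the curve has only cusps of order less than three, in the following
sense.

\begin{corol}\label{cusps}
Suppose that there are $a\in(0,3)$ and $K>0$ such that, for all small
$\delta$, every $\delta$-finger stays within distance $K\delta^{1/a}$ of its
chord. Then $\Gamma$ inscribes a $J$-rectangle for almost every $J\in(0,1]$.
\end{corol}

Indeed, if $\eps<3-a$, there is no $(h,h^{3-\eps})$-thin point for small $h$.
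The theorem rests on an estimate which holds for all Jordan curves and improves
as the curve gets more crowded.

\begin{prop}\label{strands}
Let $0<\delta\leq h$. Let $\gamma_1,\ldots,\gamma_N$, $N\geq2$, be
non-overlapping arcs of $\Gamma$ contained in the band $\{0\leq p\leq R\}$,
each with one end point in $\{q\leq-2h\}$ and the other in $\{q\geq2h\}$. If
none of these end points is $(h,\delta)$-thin, then
$$\mu(\Gamma)\leq\left(\frac{20\,R}{(N-1)\,\delta}\right)^2 .$$
\end{prop}

\begin{remark}
Corollary \ref{cusps} assumes no modulus of continuity, no bound on the number
of turns of a spiral and no lower bound on the width of a bottleneck. As an
illustration, which will not be used, attach to a smooth curve a sequence of
corridors accumulating at a point. Let the $k$-th one turn $n_k\geq r_k^{-2}$
times in an extremely thin annulus of radius $r_k\to0$, and then open into a
lobe filling half of the inner disk. The primitive of $p\,dq$ has no limit at
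the accumulation point. This is the situation that Liouville regularity is
meant to exclude, and that the corollary is meant to handle.
\end{remark}

\begin{remark}
We do not solve the rectangular peg problem in full. The null set in (i) is not
controlled, so we obtain nothing new about the square itself. Moreover, (ii)
does occur. A double spiral with polar equation $r\approx\theta^{-1/2}$ has
about $h^{-2}$ turns of radius $h$, at distance about $h^3$ from one another.
It is the power spiral at which the integral of $p\,dq$ starts to diverge, and
this is where the exponents in Theorem \ref{main} come from.
\end{remark}

Here is an outline of the proof. We puncture the plane away from $\Gamma$. In
the universal cover, the arcs $\gamma_j$ extend to disjoint lines. Push one of
these lines across the next one by a small vector $u$. If many rectangles are
missing, the overlap of the two lines, measured by a generating family, is at
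most $|u|^2/2$ (Section \ref{s2}). This forces the lines to keep a definite
distance on average, so that few of them fit in the band (Section \ref{s3}).
If both (i) and (ii) fail, we get a bound on the number of strands at all small
scales. This bound makes the curve Liouville regular, and \eqref{AI} then shows
that no rectangle was missing after all (Section \ref{s4}).

\begin{remark}
Several ingredients come from earlier work. Rectangles with two vertices on
each of two disjoint curves were studied in the periodic setting by Tao
\cite{Tao} and, with Floer homology, by Hugelmeyer \cite{H2}. The derivative of
the action with respect to the shape is the squared size of the rectangle;
Greene and Lobb \cite{GL2} use this to estimate the measure of a set of shapes.
Sheaves were brought to the problem in \cite{AI1}, and the vanishing argument
in Lemma \ref{torsion} is a variant of Tamarkin's separation theorem
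\cite{Tam}. Deducing regularity from bounds on crossings is in the spirit of
Aizenman and Burchard \cite{AB}. For approximation by simple inscribed
polygons, see also \cite{BG}.
\end{remark}

\section{Two lemmas on generating families}\label{s2}

Cohomology has coefficients in $\Z/2$. A smooth function $S$ on $\R^n$ is
\emph{almost quadratic} if $\nabla(S-Q)$ is bounded, where
$Q=|\xi_+|^2-|\xi_-|^2$ in some linear coordinates $\xi=(\xi_+,\xi_-)$. For a
family of functions, $Q$ and the bound are required to be the same for all
members. We set
$$Y=\{|\xi_+|\leq R_0,\ |\xi_-|<R_0\},$$
with $R_0$ so large that $\pm\,\xi_\pm\cdot\nabla S>0$ wherever
$|\xi_\pm|\geq R_0$. The space $H_c^*(Y)$ has a single generator $e$, and the
\emph{minimax} of $S$ is
$$\sigma(S)=\inf\{t\mid e\text{ has non-zero restriction to }Y\cap\{S\leq t\}\}.$$
A family $S(q,\xi)$, $q\in\R$, \emph{generates} a curve $\alpha$ if
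$\partial_\xi S$ vanishes transversely and $(q,\xi)\mapsto(q,\partial_qS)$ maps
its zero set diffeomorphically onto $\alpha$. Hamilton's equations are
$\dot q=\partial_pH$, $\dot p=-\partial_qH$. We use the following classical
facts.

\begin{itemize}
\item[(a)] (Viterbo \cite{V}.) The number $\sigma(S)$ is a critical value of
$S$, and it is continuous in smooth families. The minimax of $S'(\eta)-S(\xi)$
is $\sigma(S')-\sigma(S)$.
\item[(b)] (Graph selector, Chaperon \cite{Ch}.) If $S$ generates $\alpha$, the
function $q\mapsto\sigma(S(q,\cdot))$ is locally Lipschitz, and for almost
every $q$ its derivative is the $p$-coordinate of a point of $\alpha$ above
$q$.
\item[(c)] (Sikorav \cite{Si}.) Let $\alpha$ be the image, under a compactly
supported Hamiltonian diffeomorphism, of the graph of a smooth function which
is constant outside a compact set. Let $H_u$ be a smooth family of
Hamiltonians, indexed by a closed disk and supported in a fixed compact set,
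with flows $\psi_u^t$. Then $\psi_u^1(\alpha)$ is generated by an almost
quadratic family $S(u,q,\xi)$ which is smooth in all variables.
\end{itemize}

In (c), the value of $S$ at the point corresponding to $\psi^1_u(x)$ is a
primitive of $p\,dq$ on the connected curve $\psi^1_u(\alpha)$. Up to a function
of $u$, it therefore equals $f(x)+\int(p\,dq-H_u\,dt)$, where $f$ is a primitive
of $p\,dq$ on $\alpha$ and the integral is taken along the trajectory of $x$.
By the first variation of the action, at this point we have
\begin{equation}\label{HJ}
\nabla_uS=\kappa(u)-\int_0^1(\nabla_uH_u)(\psi_u^t(x))\,dt,
\end{equation}
with $\kappa(u)$ independent of $x$.

\medskip
For the rest of this section, $B\subset\C$ is the open disk of radius $b$
centred at $0$, and $G(u,q,\xi)$ is a smooth function on
$\overline B\times\R\times\R^n$, almost quadratic in $\xi$. We assume that, for
some $L>0$,
\begin{equation}\label{ends}
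\partial_qG>0\quad\text{wherever}\quad q=\pm L\ \text{ and }\ \partial_\xi G=0 .
\end{equation}
Set $Z=(-L,L]\times Y$, $G_u=G(u,\cdot,\cdot)$ and
$$M_u(t)=H_c^*\big(Z\cap\{G_u\leq t\}\big).$$
Since $H^*_c(Z)=0$, this space vanishes for large $|t|$, uniformly in $u$. For
$a\geq0$, let $\rho_a:M_u(t)\to M_u(t-a)$ be the restriction map.

\begin{lemma}\label{torsion}
Let $E\subset(0,1)$ be a finite union of closed intervals, of total length
$|E|$. Suppose that
\begin{equation}\label{norect}
\nabla_uG(u,y)-\nabla_uG(u,y')\neq Ju
\end{equation}
for all $u\in B$, all $J\in E$ and all critical points $y,y'\in Z$ of $G_u$,
distinct or not. If $|u|^2<|E|\,b^2$, then $\rho_{|u|^2/2}$ vanishes on
$M_u(t)$ for every $t$.
\end{lemma}

\begin{proof}
We work in the derived category of sheaves, and $\MS$ denotes the microsupport
\cite{KS}. For a bounded smooth function $k$ on $B$, let $\cM_k$ be the direct
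image with proper supports, under the projection to $B\times\R$, of the
constant sheaf on
$$\{(u,y,t)\in B\times Z\times\R\mid G(u,y)+k(u)\leq t\}.$$
Its stalk at $(u,t)$ has cohomology $M_u(t-k(u))$. If $k\leq k'$, restriction
to a closed subset gives a morphism $\tau:\cM_k\to\cM_{k'}$, and these
morphisms are compatible with composition.

The non-zero covectors of $\MS(\cM_k)$ are positive multiples of
\begin{equation}\label{SS}
dt-\big(\nabla_uG(u,y)+\nabla k(u)\big)\cdot du,\qquad
y\in Z\text{ a critical point of }G_u .
\end{equation}
This follows from the estimates for tensor products and proper direct images
\cite[Propositions 5.4.14 and 5.4.4]{KS}, once we check that at a boundary
point of $Z$ the covector $dG_u$ is not in the microsupport of the constant
sheaf on $Z$. That microsupport is the cone spanned by $-dq$ on the faces
$q=\pm L$, by $-d|\xi_+|$ on the face $|\xi_+|=R_0$, and by $d|\xi_-|$ on the
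face $|\xi_-|=R_0$. The choice of $R_0$ rules out points of the last two faces,
and \eqref{ends} rules out the remaining ones. The same estimate holds when $k$
depends on an extra parameter, with one more component in \eqref{SS}.

Write $s=|u|^2/2$ and fix $0<s_1<b^2/2$. For $J,g\geq0$, consider the property
$$P(J,g):\qquad \tau:\cM_0\to\cM_{Js}\ \text{ factors through }\
\tau:\cM_{Js-g}\to\cM_{Js}.$$
Clearly $P(0,0)$ holds, and $P(J,g)$ implies $P(J',g)$ for $J'\geq J$. We claim
that
\begin{equation}\label{gain}
\text{if }[J,J']\subset E,\text{ then }P(J,g)\text{ implies }
P\big(J',g+(J'-J)s_1\big).
\end{equation}
Choose a smooth function $\varphi\geq0$ on $[0,b^2/2]$, vanishing near $b^2/2$,
with $-1\leq\varphi'\leq0$ and $\varphi(s)\geq s_1-s$. Choose a smooth
$\lambda:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$,
and set
$$k_v=Js-g-\lambda(v)(J'-J)\varphi(s),\qquad v\in\R .$$
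Then $k_v\leq k_0$, and at each point $\nabla k_v=J''u$ for some
$J''\in[J,J']$.

The family $k_v$ defines a sheaf $\cM$ on $B\times\R_t\times\R_v$ and a
morphism $\cM\to\pr^{-1}\cM_{k_0}$, where $\pr$ forgets $v$. Let $\cN$ be its
cone. It vanishes for $v<0$. Its support is proper over $\R_v$, since $\varphi$
vanishes near $b^2/2$ and all stalks vanish for large $|t|$. By \eqref{SS} and
\eqref{norect}, a covector of $\MS(\cN)$ and a covector of
$\MS(\pr^{-1}\cM_0)$ at the same point can have the same $(du,dt)$-components
only if both are zero. By \cite[Proposition 5.4.14]{KS}, the microsupport of
$R\mathcal{H}om(\pr^{-1}\cM_0,\cN)$ is thus contained in
$\MS(\cN)-\MS(\pr^{-1}\cM_0)$, and contains no non-zero multiple of $dv$. The
direct image of this sheaf on $\R_v$ therefore has locally constant cohomology
\cite[Propositions 5.4.4 and 5.4.5]{KS}. It vanishes for $v<0$, so it vanishes
everywhere.

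Over $v>1$, the sheaf $\cN$ is the pull-back of the cone $\cN_1$ of
$\tau:\cM_{k_1}\to\cM_{k_0}$. Taking sections over $(1,\infty)$ gives
$R\mathrm{Hom}(\cM_0,\cN_1)=0$. Hence the morphism $\cM_0\to\cM_{k_0}$ provided
by $P(J,g)$ lifts to $\cM_{k_1}$. Since $k_1\leq J's-g-(J'-J)s_1$, composing
the lift with $\tau$ proves \eqref{gain}.

Going through the intervals of $E$ in increasing order, we obtain $P(1,g)$ with
$g=|E|s_1$. Now fix $u$ with $|u|^2<|E|b^2$, put $a=|u|^2/2$, and take $s_1$ so
close to $b^2/2$ that $d=g-a>0$. On stalks, $P(1,g)$ gives maps
$$F:M_u(t)\to M_u(t+d)\qquad\text{with}\qquad\rho_{a+d}\,F=\rho_a .$$
They commute with the restriction maps. Indeed, the cohomology of $\cM_k$ over
a segment $\{u\}\times[t-a',t]$ maps isomorphically to the stalk at $t$, and
the resulting map to the stalk at $t-a'$ is $\rho_{a'}$; this description is
natural in the sheaf. Therefore $\rho_a=(\rho_dF)\rho_a$, and by iteration
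$\rho_a=\rho_{ld}F^l\rho_a$ for every $l\geq1$. For large $l$ the right-hand
side factors through $M_u(t-a+ld)=0$.
\end{proof}

\begin{lemma}\label{monotone}
Let $u\in B$ and $a\geq0$ be such that $\rho_a$ vanishes on $M_u(t)$ for every
$t$. Then the function $\sigma(q)=\sigma(G(u,q,\cdot))$ satisfies
$$\sigma(q_2)\geq\sigma(q_1)-a\qquad\text{for }-L<q_1<q_2<L .$$
\end{lemma}

\begin{proof}
Otherwise, pick $t$ with $\sigma(q_2)+a<t<\sigma(q_1)$. Pull $e$ back to
$([q_1,L]\times Y)\cap\{G_u\leq t\}$. The resulting class vanishes on the fibre
$q=q_1$, because $t<\sigma(q_1)$. So it comes from a compactly supported class
on $((q_1,L]\times Y)\cap\{G_u\leq t\}$. This set is open in
$Z\cap\{G_u\leq t\}$, and extension by zero gives a class $e'\in M_u(t)$. The
restriction of $\rho_a(e')$ to the fibre $q=q_2$ is the restriction of $e$ to
$\{G(u,q_2,\cdot)\leq t-a\}$. It is not zero, because $t-a>\sigma(q_2)$. This
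contradicts the assumption.
\end{proof}

\section{Spreading out the strands}\label{s3}

This section is devoted to Proposition \ref{strands}, whose notation and
assumptions we keep. Let $X$ be the set of points of the lattice
$\frac\delta4\big((\Z+\frac12)+i\Z\big)$ at distance at least $\delta/2$ from
$\Gamma$. Let $\pi:\Sigma\to\C\setminus X$ be the universal cover. It is
diffeomorphic to the plane, and we give it the lifted flat metric and area
form. The strip $\{|q|<\delta/8\}$ misses $X$. We fix one of its lifts and
identify it with the strip by means of $\pi$. Inside this lift, let
$$\ell_a=\{q=a\},\qquad W=\{|q|\leq\delta/10\},\qquad V=\{|q|\leq\delta/20\}.$$
Each $\ell_a$ is a properly embedded line, so it cuts $\Sigma$ into two
half-planes.

\begin{lemma}\label{lifts}
There are distinct components $\alpha_1,\ldots,\alpha_N$ of $\pi^{-1}(\Gamma)$
with the following properties. Each is a properly embedded line with one end on
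each side of $W$, and it meets $W$ in a compact subset of $\{0\leq p\leq R\}$.
\end{lemma}

\begin{proof}
The lifts of the line $\{q=0\}$ form a locally finite family of disjoint
separating lines. The end points of a lift of $\gamma_j$ lie in different
components of their complement, so one of these lines separates them. After a
deck transformation, we get a lift $\tilde\gamma_j$ whose end points are
separated by $\ell_0$, and hence by every $\ell_a\subset W$. Let $\alpha_j$ be
the component of $\pi^{-1}(\Gamma)$ containing it. We claim that
\begin{equation}\label{once}
\alpha_j\cap W\subset\tilde\gamma_j .
\end{equation}
Suppose that $\alpha_j\setminus\tilde\gamma_j$ meets some $\ell_a\subset W$.
Since $\tilde\gamma_j$ meets $\ell_a$ too, an end point $x$ of $\tilde\gamma_j$
lies on an arc $\beta\subset\alpha_j$ which meets $\ell_a$ exactly at its two
ends. Together with a segment of $\ell_a$, this arc bounds a compact disk
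$D\subset\Sigma$.

Let us show that $\pi(D)\subset N_\delta$. If not, there is an interior point
$z$ of $D$ such that $\pi(z)$ is off the line $\{q=a\}$ and at distance more
than $0.9\,\delta$ from $\Gamma$. On the same side of this line there is a
lattice point at distance less than $0.3\,\delta$ from $\pi(z)$, and it belongs
to $X$. Follow the segment from $\pi(z)$ to this point until it first meets
$X$. It avoids $\pi(\partial D)\subset\Gamma\cup\{q=a\}$, so its lift starting
at $z$ stays in $D$. This is impossible, because $\pi(D)$ is a compact set
disjoint from $X$.

Thus $\pi(\beta)$ is a $\delta$-finger. The point $\pi(x)$ is at distance at
least $2h-\delta/10\geq h$ from its chord, so it is $(h,\delta)$-thin. This
contradiction proves \eqref{once}. Consequently $\alpha_j$ is not a circle, and
the two rays of $\alpha_j\setminus\tilde\gamma_j$ stay on opposite sides of
$W$. Finally, \eqref{once} shows that $\alpha_i\neq\alpha_j$ for $i\neq j$,
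since $\gamma_i$ and $\gamma_j$ do not overlap.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strands}]
We may suppose that $\mu(\Gamma)>0$. Let $0<\mu'<\mu(\Gamma)$.

\medskip\noindent\emph{Step 1: smoothing.}
Choose $\eta>0$ such that any two points of $\Gamma$ at distance at most
$2\eta$ bound an arc of diameter less than $\delta/10$. The set of $J\in[0,1]$
for which $\Gamma$ contains four points \eqref{rect} with $|u|\geq\eta$ is
compact. Its complement in $(0,1)$ is open and has measure at least
$\mu(\Gamma)$, so it contains a finite union $E$ of closed intervals with
$|E|>\mu'$.

Let $\Gamma'$ be a smooth Jordan curve whose parametrization is uniformly
$\eps$-close to $c$, with $\eps<\min(\eta/2,\delta/100)$. By compactness, if
$\eps$ is small enough, $\Gamma'$ contains no four points \eqref{rect} with
$J\in E$ and $|u|\geq\eta$. The straight homotopy from $\Gamma$ to $\Gamma'$
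avoids $X$ and matches their lifts. From now on $\alpha_j$ denotes the
corresponding lift of $\Gamma'$. These lines are disjoint, have one end on each
side of $V$, and meet $V$ only in $\{-\eps\leq p\leq R+\eps\}$.

Two points of $\Gamma'$ at distance less than $\eta$ bound an arc contained in
a round disk that misses $X$, and this arc is homotopic to its chord. So a
straight segment in $\Sigma$ joining two different lines $\alpha_j$ has length
at least $\eta$.

\medskip\noindent\emph{Step 2: translations.}
Let $A$ be the set of points $x\in\alpha_j$, $1\leq j\leq N$, which are within
distance $\delta/5$ of $V$ or of some $\alpha_i$ with $i\neq j$. This set is
compact. For the points close to $V$, this holds because $\alpha_j$ is closed
and has bounded projection. For the others, let $g$ generate the stabilizer of
$\alpha_j$ in the deck group. If the points of $\alpha_j$ close to $\alpha_i$
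formed an unbounded set, then $g^l\alpha_i$ would meet a fixed compact set for
infinitely many $l$. By local finiteness, a non-trivial power of $g$ would
stabilize $\alpha_i$. But $\Gamma'$ is not contractible in $\C\setminus X$, so
it has winding number $\pm1$ around a point of $X$, and $g$ is not a proper
power. The deck group is free, and in a free group a maximal cyclic subgroup is
malnormal. So the stabilizers of distinct lifts intersect trivially, a
contradiction.

There is a compactly supported smooth function $\chi:\Sigma\to[0,1]$, equal to
$1$ near the closed $\delta/5$-neighbourhood of $A$, such that
$|\pi|\,|\nabla\chi|\leq1$ on $\pi^{-1}(N_{\delta/4})$. To get it, lift a
complete metric of $\C\setminus X$ which is Euclidean on $N_{\delta/3}$, take a
cut-off function on $\Sigma$ with small gradient for this metric, and multiply
it by the lift of a function equal to $1$ on $N_{\delta/4}$ and supported in
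$N_{\delta/3}$.

Put $b=\delta/10$. For $u=u_1+iu_2$ with $|u|\leq b$, let $\psi_u^t$ be the flow
of
$$H_u=\chi\cdot\big((u_1p-u_2q)\circ\pi\big).$$
Where $\chi=1$, it is the translation with velocity $u$. On
$\pi^{-1}(N_{\delta/4})$ its speed is at most $2|u|\leq\delta/5$, so a point of
$\alpha_j$ moves by at most $\delta/5$ in time $1$. Hence:
\begin{equation}\label{straight}
\begin{array}{c}
\text{if $x\in\alpha_j$, and $\psi^1_u(x)$ lies in $V$ or in some $\alpha_i$
with $i\neq j$, then $x\in A$;}\\[2pt]
\text{if $x\in A$, then $\pi(\psi_u^t(x))=\pi(x)+tu$ for $0\leq t\leq1$.}
\end{array}
\end{equation}

\medskip\noindent\emph{Step 3: a planar model.}
On each side of $V$, the ends of the lines $\alpha_j$ are $N$ disjoint proper
rays in a half-plane, so they can be straightened. They come in the same order
on both sides, since the lines are disjoint. After renumbering, we thus get a
diffeomorphism $\Sigma\to\R^2$, equal to $\pi$ near $V$, which sends $\alpha_j$
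to a line that coincides with $\{p=j\}$ outside a compact set.

The image of the area form is standard near $V$. Modify it away from $V$ and
from the support of $\chi$, so that it becomes standard outside a compact set
and its difference with the standard form has integral zero on each side of
$V$. This does not affect the flows $\psi_u^t$. By Moser's theorem, a further
diffeomorphism with compact support in the complement of $V$ makes the form
standard. In these coordinates $V$ is still the strip $\{|q|\leq\delta/20\}$,
and the $H_u$ are compactly supported Hamiltonians of the standard plane. By
Moser's theorem again, $\alpha_j$ is the image, under a compactly supported
Hamiltonian diffeomorphism, of a graph with the same ends and the same integral
of $p\,dq$.

By (c), $\psi^1_u(\alpha_j)$ has a generating family $S_j(u,q,\xi)$. Where
$\chi=1$ we have $\nabla_uH_u=-i\pi$. So \eqref{HJ} shows that, at the point
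corresponding to $\psi_u^1(x)$ with $x\in A\cap\alpha_j$,
\begin{equation}\label{grad}
\nabla_uS_j=i\pi(x)+\kappa_j(u),
\end{equation}
with $\kappa_j$ independent of $x$.

Write $\sigma_j(u,q)=\sigma(S_j(u,q,\cdot))$, $q_1=-b/2$, $q_2=b/2$, and
$$a_j=\sigma_j(0,q_2)-\sigma_j(0,q_1).$$
By (b), we have $-\eps b\leq a_j\leq(R+\eps)b$.

Let $q\in[q_1,q_2]$ and $0\leq w\leq b$. By \eqref{straight}, the points of
$\psi^1_{iw}(\alpha_j)$ above $q$ are exactly the vertical translates by $w$ of
the points of $\alpha_j$ above $q$. By \eqref{grad}, the critical values of
$S_j(iw,q,\cdot)$ are then those of $S_j(0,q,\cdot)$ shifted by
$wq+\lambda_j(w)$, for a function $\lambda_j$ independent of $q$. The set of
critical values has measure zero and $\sigma_j$ is continuous, so
$\sigma_j(iw,q)=\sigma_j(0,q)+wq+\lambda_j(w)$. In particular,
\begin{equation}\label{flux}
\sigma_j(iw,q_2)-\sigma_j(iw,q_1)=a_j+wb .
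\end{equation}

\medskip\noindent\emph{Step 4: comparing neighbours.}
For $1\leq j<N$, consider
$$G(u,q,\xi,\xi')=S_{j+1}(0,q,\xi')-S_j(u,q,\xi).$$
It satisfies \eqref{ends} for large $L$. The critical points of $G_u$ correspond
to the points $x\in\alpha_j$ such that $\psi_u^1(x)\in\alpha_{j+1}$. For such a
point, \eqref{straight} and Step 1 show that $\pi(x)$ and $\pi(x)+u$ lie on
$\Gamma'$ and that $|u|\geq\eta$. If \eqref{norect} failed for two such points
$x,x'$, then \eqref{grad} would give $\pi(x')=\pi(x)-iJu$ with $J\in E$. The
curve $\Gamma'$ would contain four points \eqref{rect} excluded in Step 1.

So Lemma \ref{torsion} applies. Take $u=iw$ with $w=b\sqrt{\mu'}$. By Lemma
\ref{monotone}, (a) and \eqref{flux},
$$a_{j+1}-a_j-wb\geq-\frac{w^2}2,\qquad\text{hence}\qquad
a_{j+1}-a_j\geq\frac{wb}2 .$$
Summing over $j$ gives $(N-1)w\leq2(R+2\eps)$, that is,
$(N-1)\,\delta\sqrt{\mu'}\leq20(R+2\eps)$. It remains to let $\eps\to0$ and
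then $\mu'\to\mu(\Gamma)$.
\end{proof}

\section{Proof of the theorem}\label{s4}

Let $n(r)$ be the largest number of non-overlapping arcs of $\Gamma$ of diameter
at least $r$ that lie in a single disk of radius $5r$. We need the following
criterion, which is proved after the theorem.

\begin{lemma}\label{regular}
If $n(r)=O(r^{-2+\eps})$ as $r\to0$, for some $\eps\in(0,1)$, then $\Gamma$ is
Liouville regular.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (i) and (ii) both fail. Then $\mu=\mu(\Gamma)>0$, and there is
$\eps\in(0,1)$ such that $m(h,\delta)\leq h^{-2+\eps}$ for all small $h$, where
$\delta=h^{3-\eps}$.

Let $r=20h$, and consider non-overlapping arcs of diameter at least $r$ in a
disk of radius $5r=100h$. Each has horizontal or vertical extent at least
$12h$. So it contains an arc joining the two sides of one of the strips
$\{6hl\leq q\leq6h(l+1)\}$ or $\{6hl\leq p\leq6h(l+1)\}$, $l\in\Z$. At most
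$70$ of these strips meet the disk.

Consider such a crossing arc, and choose Euclidean coordinates in which it goes
from $q=-3h$ to $q=3h$. Look at its initial part, up to the first time that
$q=-2h$, and at its final part, after the last time that $q=2h$. Both have
diameter at least $h$. For at most $m(h,\delta)$ of the crossing arcs, one of
these two parts consists entirely of $(h,\delta)$-thin points. Each of the
others contains an arc from $\{q\leq-2h\}$ to $\{q\geq2h\}$ whose end points
are not $(h,\delta)$-thin. Applying Proposition \ref{strands} to each strip,
with $R=200h$, we find
$$n(20h)\leq m(h,\delta)+70\left(1+\frac{4000\,h}{\delta\sqrt\mu}\right)
=O(h^{-2+\eps}).$$
By Lemma \ref{regular}, $\Gamma$ is Liouville regular. Then \eqref{AI} gives
$\mu=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{regular}]
We approximate $\Gamma$ by simple polygons with the same bound on the number of
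strands, and then estimate their winding numbers.

\medskip\noindent\emph{The polygons.}
For small $\varrho>0$, let $\omega(\varrho)$ be the largest distance in
$\R/2\pi\Z$ between parameters $s,t$ with $|c(s)-c(t)|\leq\varrho$. It tends to
$0$ with $\varrho$. Among the subdivisions $t_0<\cdots<t_k=t_0+2\pi$ with
$t_{j+1}-t_j\leq\omega(\varrho)$ and $|c(t_{j+1})-c(t_j)|\leq\varrho$, choose
one with $k$ minimal, and put $x_j=c(t_j)$. Two vertices that are not
cyclically consecutive are at distance more than $\varrho$. Otherwise we could
delete the vertices on the short arc between them.

Let $P$ be the closed polygon with these vertices, parametrized affinely on each
$[t_j,t_{j+1}]$. It is simple. Indeed, if two non-adjacent edges
$[x_j,x_{j+1}]$ and $[x_l,x_{l+1}]$ met, we would have
$|x_j-x_l|+|x_{j+1}-x_{l+1}|\leq2\varrho$. If two adjacent edges overlapped, we
would have $|x_{j-1}-x_{j+1}|\leq\varrho$. Moreover, $P$ converges uniformly to
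$c$ as $\varrho\to0$.

Let $\nu(r)$ be the largest number of non-overlapping arcs of $P$ of diameter at
least $r$ in a closed disk of radius $2r$. If $r\geq4\varrho$, each such arc
contains two vertices at distance at least $r-2\varrho\geq r/2$. Follow
$\Gamma$ from the first of them towards the second, until it reaches distance
$r/2$ from its starting point. The arcs so obtained do not overlap and lie in a
disk of radius $5r/2$, so $\nu(r)\leq n(r/2)$. If $r<4\varrho$, the disk meets
a bounded number of edges, because a set of diameter $\varrho$ contains at most
two vertices. The length of $P$ in the disk is then at most a constant times
$r$, and $\nu(r)$ is bounded. Thus
\begin{equation}\label{nu}
\nu(r)\leq Kr^{-2+\eps}\qquad\text{for }r\leq r_0,
\end{equation}
with $K$ and $r_0$ independent of $\varrho$.

\medskip\noindent\emph{The winding numbers.}
Let $\gamma$ be an arc of $P$ of diameter $d\leq r_0$, with end points $x$ and
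$y$. Close it with its chord, and let $W(z)$ be the winding number of the
resulting loop around a point $z$ off the loop. It vanishes outside the convex
hull of $\gamma$. Let $z$ be in this hull, put $\rho=\min(|z-x|,|z-y|)$, and
let $\theta(t)$ be a continuous argument of $\gamma(t)-z$. Reversing $\gamma$
if necessary, we suppose that the total change of $\theta$ is non-negative.

Let $T$ be the closed set of times at which $|\gamma(t)-z|\geq\rho$. It
contains the initial and final times. Over a complementary interval of $T$, the
arc $\gamma$ is a simple crosscut of the disk of radius $\rho$ centred at $z$,
so $\theta$ changes by at most $2\pi$ between its ends. Let $s_0$ be the
initial time, and let $s_{j+1}$ be the first time in $T$ after $s_j$ with
$\theta(s_{j+1})\geq\theta(s_j)+2\pi$. Then
$\theta(s_{j+1})\leq\theta(s_j)+4\pi$. If the process stops at $s_l$, we get
$|W(z)|\leq2l+2$.

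Let $r_j\in[\rho,d]$ be the largest distance from $z$ to a point of
$\gamma|_{[s_j,s_{j+1}]}$. This arc meets every ray from $z$, so its diameter
is at least $r_j$. Hence at most $\nu(2^{-k})$ indices satisfy
$2^{-k}<r_j\leq2^{1-k}$, and there are none if $\rho>2^{1-k}$. The set of points
$z$ with $\rho\leq2^{1-k}$ has area at most $8\pi\,4^{-k}$. By \eqref{nu},
$$\int_\C|W|\ \leq\ 2\pi d^2+16\pi\sum_{2^{-k}<d}4^{-k}\,\nu(2^{-k})
\ \leq\ K'd^{\,\eps},$$
with $K'$ independent of $\varrho$ and $\gamma$. The chord contributes $O(d)$
to the integral of $p\,dq$, so Stokes' formula gives
$\big|\int_\gamma p\,dq\big|\leq K''d^{\,\eps}$.

Now let $\varrho$ run through a sequence tending to $0$. The polygons converge
uniformly, so they are equicontinuous, and by the last estimate their
primitives are equicontinuous too. By the Arzel\`a--Ascoli theorem, a
subsequence of these primitives converges locally uniformly. Rounding off the
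corners turns each polygon into a smooth Jordan curve, with an arbitrarily small
change in the curve and in its primitive. So $\Gamma$ is Liouville regular.
\end{proof}

\end{document}
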